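\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}

\def\k{\Bbbk}\def\F{\mathbb{F}}\def\Z{\mathbb{Z}}\def\di{\partial}
\def\cA{\mathscr A}\def\cG{\mathscr G}\def\cK{\mathscr K}\def\cR{\mathscr R}
\def\ca{\mathfrak a}\def\cb{\mathfrak b}\def\La{\Lambda}\def\ep{\epsilon}
\def\one{\mathbf 1}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\title[The Thom--Levine theorem without separability]{Infinitesimally trivial unfoldings, Frobenius pullbacks, and the Thom--Levine theorem without separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

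\begin{document}
\begin{abstract}
Let $\k$ be any field of characteristic $p>0$. We study unfoldings of formal, analytic and algebraic map-germs $X\to(\k^m,o)$ under right, contact and left-right equivalence. Kerner's version of the Thom--Levine theorem applies to separable unfoldings. We treat all unfoldings. For smooth $X$ the results are as follows.
\begin{itemize}
\item An unfolding is infinitesimally trivial iff it is equivalent to a pullback under $t\mapsto t^p$.
\item It is infinitesimally trivial to order $\ell$ iff it is equivalent to a pullback under $t\mapsto t^q$, where $q$ is the least power of $p$ exceeding $\ell$.
\item It is formally trivial iff it has an infinite tower of Frobenius roots. We find the exact order of the infinitesimal test for which the choice of roots does not matter.
\item A separable, infinitesimally trivial analytic unfolding need not be analytically left-right trivial.
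\end{itemize}
The first three statements hold whenever the derivations of $X$ are integrable. The first two hold for every $X$ if the source is allowed to deform.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Let $\cG$ be the right ($\cR$), contact ($\cK$) or left-right ($\cA$) group. By the Thom--Levine theorem, an unfolding $F=(f_t(x),t)$ of a real or complex map-germ $f_o$ is $\cG$-trivial exactly when it is infinitesimally trivial, i.e. $\di_{t_i}f_t\in T_{\cG_t}f_t$ for all $i$. See e.g. \cite{Mond-Nuno}. In characteristic $p$ this is false, since every unfolding $(h(x,t^p),t)$ passes the test.

Kerner \cite[Theorem 4.3]{Kerner} extended the theorem to arbitrary fields. In characteristic $p$ he assumes that $F$ is \emph{separable}: it is not equivalent to any $f_o+t^dv+\cdots$ with $p\mid d$ and $v\notin T_\cG f_o$. For $\cG=\cA$ his trivialization is in general only formal. The approximation theorems of \cite{Kerner.AP} pass from formal to algebraic left-right equivalence, and to analytic equivalence under additional finiteness assumptions.

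Three questions remain. What does infinitesimal triviality mean for an arbitrary unfolding? How can one recognize the trivial unfoldings without assuming separability? Does an analytic $\cA$-trivialization always exist in Kerner's theorem? Our main result answers the first question. For a smooth source, any field, any number of parameters and any $f_o$:
\[
\di_{t_1}f_t,\dots,\di_{t_r}f_t\in T_{\cG_t}f_t\qquad\Longleftrightarrow\qquad f_t(x)\stackrel{\cG_t}{\sim}h(x,t_1^p,\dots,t_r^p)\ \text{ for some }h.
\]
So the obvious counterexamples are the only ones. If $F$ is analytic (resp. algebraic), then so are $h$ and the equivalence, also for $\cG=\cA$.

\subsection{The structure of the paper and the results}
\begin{enumerate}[\S 1]\setcounter{enumi}{1}
\item fixes the notation. It defines infinitesimal triviality to order $\ell$, and the \emph{height} of a map-germ, which measures the failure of its infinitesimal symmetries to integrate.

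\item replaces the integration of vector fields. A lifting of the translation $t\mapsto t+s$ to order $\ell$ is turned into an action of the group scheme $\mu_q^r$, i.e. into a grading. The formula is universal and has coefficients in $\F_p$. This makes it functorial, convergent, and valid over imperfect fields.

\item contains the main result, Theorem \ref{Thm.Main}: an unfolding is infinitesimally trivial to order $\ell$ iff it is a pullback under $t\mapsto t^q$. With constant source $X$ we need the derivations of $X$ to be integrable, and we show that this is necessary. With a deforming source we need no assumption. As an application we get the characteristic $p$ counterpart of the factorization $X\cong\tilde X\times(\k^r,o)$ of \cite[Theorem 4.8]{Kerner}.

\item gives the criterion of triviality, Theorem \ref{Thm.Criterion}: a formal unfolding is trivial iff it has an infinite tower of Frobenius roots. With tests of order $p^e$, the outcome is independent of the choice of roots iff $f_o$ has height $\le e$. The separable case of \cite{Kerner} occurs only in height zero. We prove that the height is finite for germs of finite codimension over a perfect field. We do not claim this for all germs.

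\item answers the third question in the negative, by an unfolding of a germ $(\k^2,o)\to(\k^4,o)$.
\end{enumerate}

The closest earlier result, besides \cite{Kerner}, is a lemma of Ogus \cite{Ogus}: a smooth proper family over $\k[[t]]$ with zero Kodaira--Spencer class descends along Frobenius. See also \cite[Appendix B]{AZ}. Poczobut \cite{Poczobut} used it to trivialize smooth projective families with isomorphic fibres whose automorphism scheme is reduced. These are the global analogues of our cases $\ell=1$ and height zero. We know of no earlier version for $\ell\ge p$. The auxiliary facts on integrability (Lemma \ref{Lem.Leading}, the last claim of Lemma \ref{Lem.Twist}, Proposition \ref{Prop.Finite}) are versions for maps of results and methods of Tirado Hern\'andez \cite{Tirado} and Miyamoto \cite{Miyamoto,Miyamoto2}. The example in \S6 adapts the Osgood--Gabrielov construction \cite{Gabrielov}, which Shiota \cite{Shiota} applied to left-right equivalence over $\mathbb R$.

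\section{Notations and conventions}
\subsection{Rings and germs}\label{Sec.Rings}
\begin{enumerate}[\bf i.]
\item The field $\k$ has characteristic $p>0$. The ring $S$ is one of $\k[[x]]$, $\k\{x\}$, $\k\langle x\rangle$ (formal, analytic, algebraic series), with $x=(x_1,\dots,x_n)$. In the analytic case $\k$ is complete for a non-trivial absolute value, which is necessarily ultrametric. The source $X$ has the local ring $R_X=S/J$. The target $(\k^m,o)$ has the ring $R_Y$, with coordinates $y$.

Adding the parameters $t=(t_1,\dots,t_r)$ gives rings $S_t$, $R_{X,t}$, $R_{Y,t}$ of the same type. For a power $q$ of $p$ we write $t^q=(t_1^q,\dots,t_r^q)$. For multi-indices $a,c$ the symbols $t^a,t^c$ are monomials, and $\ep_i$ is the $i$-th unit multi-index.

\item We use two approximation theorems. A formal solution $z(x)$, with $z(o)=0$, of a system of analytic equations $P(x,z)=0$ is approximated to any order by analytic solutions \cite[Theorem 1.1]{DL}. The same holds for algebraic equations and algebraic solutions. In the algebraic case one can also keep nested conditions: if each $z_i$ depends only on $x_1,\dots,x_{n_i}$, then so does its approximation \cite[Theorem 5.8]{Rond}.
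\end{enumerate}

\subsection{Unfoldings and the groups}
An unfolding of $f_o\in(x)R_X^m$ is $F=(f_t(x),t)$, where $f_t\in R_{X,t}^m$ restricts to $f_o$ at $t=o$. It defines the $t$-linear homomorphism $f_t^\sharp:R_{Y,t}\to R_{X,t}$. Its Frobenius pullback is $F^{[q]}:=(f_{t^q}(x),t)$.

Let $\Phi_X,\Phi_Y$ be $t$-linear automorphisms of the $\k$-algebras $R_{X,t},R_{Y,t}$, and let $U\in GL(m,R_{X,t})$. We require all three to be the identity modulo $(t)$. The groups $\cG_t$ act by
\[
\cR_t:\ f_t\mapsto\Phi_X(f_t),\qquad \cK_t:\ f_t\mapsto U\cdot\Phi_X(f_t),\qquad \cA_t:\ f_t^\sharp\mapsto\Phi_X\circ f_t^\sharp\circ\Phi_Y^{-1}.
\]
An unfolding is \emph{trivial} if it is equivalent to the constant one, $(f_o,t)$. The extended tangent images are
\[
T_\cR f=Der_\k(R_X)f,\qquad T_\cK f=T_\cR f+(f)R_X^m,\qquad T_\cA f=T_\cR f+f^\sharp(R_Y^m).
\]
We put $T^1_\cG f=R_X^m/T_\cG f$. The spaces $T_{\cG_t}f_t$ are defined in the same way, with $t$-linear derivations.

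In the $\cA$-case all homomorphisms, derivations and gradings come in pairs, one for the source and one for the target. We denote a pair by one letter, and statements about $R_X$ then refer also to $R_Y$. Let $\phi$ be a homomorphism from $R_{X,t}$ to itself, or to its extension by further parameters. We say that $\phi$, or a grading, is \emph{compatible with $F$} if:
\begin{itemize}
\item ($\cR$) $\phi(f_t)=f_t$, resp. the components of $f_t$ have degree zero;
\item ($\cK$) the components of $\phi(f_t)$ lie in the ideal $(f_t)$, resp. this ideal is graded;
\item ($\cA$) $\phi\circ f_t^\sharp=f_t^\sharp\circ\phi$, resp. $f_t^\sharp$ preserves degrees.
\end{itemize}
``Compatible with $f_o$'' refers to the constant unfolding.

\subsection{Infinitesimal triviality and connections}
Take new parameters $s=(s_1,\dots,s_r)$ and an integer $\ell\ge1$.

\begin{Definition}
\begin{enumerate}[\bf 1.]
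\item $F$ is \emph{infinitesimally trivial to order $\ell$}, briefly \emph{$\ell$-trivial}, if $f_{t+s}$ and $f_t$ are $\cG$-equivalent over $R_{X,t}[s]/(s)^{\ell+1}$, by a $(t,s)$-linear transformation that is the identity modulo $(s)$.
\item An \emph{$\ell$-connection} on a quotient $A$ of $S_t$ is a $\k$-algebra homomorphism $\nabla:A\to A[s]/(s)^{\ell+1}$ that is the identity modulo $(s)$ and satisfies $\nabla(t_i)=t_i+s_i$.
\end{enumerate}
\end{Definition}

For $\ell=1$, part 1 is the usual condition $\di_{t_i}f_t\in T_{\cG_t}f_t$ for all $i$. Composing the automorphisms in part 1 with the Taylor shift $t\mapsto t+s$ gives an $\ell$-connection compatible with $F$. Composing with the inverse shift goes back. Thus \emph{$F$ is $\ell$-trivial iff it has a compatible $\ell$-connection}. In particular, $\ell$-triviality is invariant under $\cG_t$.

\subsection{Symmetries and the height}
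Here the rings are formal. In the other two cases the definitions refer to the completions. Let $\tau$ be one variable.

\begin{Definition}
\begin{enumerate}[\bf 1.]
\item An \emph{$\ell$-symmetry} of $f_o$ is a $\tau$-linear automorphism $Id+\tau\xi+\cdots$ of $R_X[\tau]/(\tau^{\ell+1})$ compatible with $f_o$. For $\ell=\infty$ one takes $R_X[[\tau]]$. The derivation $\xi$ is then an \emph{$\ell$-integrable} infinitesimal symmetry. For $\ell=\infty$ we say \emph{integrable}.
\item The \emph{height} $\hgt_\cG(f_o)$ is the least $e\ge0$ such that every $p^e$-integrable infinitesimal symmetry is integrable. It is $\infty$ if there is no such $e$.
\end{enumerate}
\end{Definition}

For $\cG=\cR$ and $f_o=0$ this is the integrability of derivations in the sense of Hasse--Schmidt \cite[\S27]{Matsumura}. We will often assume:
\begin{equation}\tag{Int}\label{Int}
\text{every $\k$-derivation of $\widehat R_X$ is integrable.}
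\end{equation}
This holds for $J=0$. It is the form in which the $jet_0$-assumption enters the proof of \cite[Theorem 4.3]{Kerner}.

The first non-zero coefficient $\xi$ of a symmetry $Id+\tau^d\xi+\cdots$ is an infinitesimal symmetry. If $\xi$ has an integral $\phi(\tau)$, then dividing by $\phi(\tau^d)$ increases $d$. Therefore, under \eqref{Int}, every automorphism $Id+\tau\xi+\cdots$ of $R_X[\tau]/(\tau^{\ell+1})$ extends to $R_X[[\tau]]$.

\section{From connections to gradings}
Fix $\ell\ge1$, let $q$ be the least power of $p$ with $q>\ell$, and put $\La=(\Z/q)^r$. A \emph{$q$-grading} on a quotient $A$ of $S_t$ is a $\k$-algebra grading $A=\oplus_{a\in\La}A_a$ with $t_i\in A_{\ep_i}$ and $A=A_0+(t)$. In the \emph{standard} $q$-grading of $R_{X,t}$, the part of degree zero consists of the series in $x,t^q$.

\subsection{The universal projectors}
Let $H$ be the free associative $\F_p$-algebra on the symbols $Z_{ij}$, with $1\le i\le r$ and $1\le j\le\ell$. Put $Z_{i0}=1$. The rule $\Delta Z_{ij}=\sum_lZ_{il}\otimes Z_{i,j-l}$ makes $H$ a cocommutative Hopf algebra. Let $E$ be the Hopf algebra of functions $\La\to\F_p$. Define
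\[
\chi:H\to E,\qquad \chi(Z_{ij})(a)=\binom{a_i}{j}.
\]
By Lucas' theorem $\chi$ is well defined, as $j<q$. By Vandermonde's identity it is a Hopf homomorphism. It is surjective, because the functions $\binom{a_i}{p^l}$, with $p^l\le q/p\le\ell$, are the $p$-adic digits of $a_i$, and these separate the points of $\La$. Put $I=\ker\chi$ and $\widehat H=\varprojlim H/I^N$. Note that $\Delta(I^{2N})\subseteq I^N\otimes H+H\otimes I^N$.

\begin{Lemma}\label{Lem.Projectors}
There are orthogonal idempotents $\pi_a\in\widehat H$, $a\in\La$, with sum $1$, such that $\chi(\pi_a)$ is the indicator function of $a$, and $\Delta\pi_a=\sum_{c\in\La}\pi_c\otimes\pi_{a-c}$ in $H/I^N\otimes H/I^N$ for all $N$.
\end{Lemma}
\begin{proof}
We use the following theorem \cite[Exp. XVII, Th\'eor\`eme 5.1.1(i)]{SGA3}. Let $1\to\mathcal U\to\Gamma\to M\to1$ be an exact sequence of group schemes of finite type over a perfect field, with $\mathcal U$ unipotent and $M$ connected of multiplicative type. Then $\Gamma\to M$ has a section which is a homomorphism. No smoothness is required.

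In a finitely generated algebra, an ideal of finite codimension is finitely generated as a left ideal. Hence all the rings $H/I^N$ are finite. Let $O$ be the space of functionals on $H$ that vanish on some power of $I$. It is a commutative Hopf algebra, and its linear dual is $\widehat H$. Let $O_N\subseteq O$ be the subalgebra generated by the finite subcoalgebra $(H/I^N)^*$. This is a Hopf subalgebra, as $I^N$ is stable under the antipode. We get a tower of quotient maps of algebraic group schemes $\Gamma_N=Spec(O_N)$ over $\F_p$:
\[
\cdots\to\Gamma_3\to\Gamma_2\to\Gamma_1=Spec(\F_p[\La])=\mu_q^r.
\]
The group $\Gamma_N$ acts faithfully on $H/I^N$, since the matrix coefficients of this module generate $O_N$. Each $I^j/I^{j+1}$ is an $E$-module, so the kernel of $\Gamma_N\to\mu_q^r$ acts on it trivially. Thus this kernel is unipotent, and $\Gamma_N\to\mu_q^r$ has a homomorphic section.

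For each $N$ these sections form a finite set, as $O_N$ is finitely generated and $\F_p[\La]$ is finite. So they can be chosen compatibly for all $N$. We get a Hopf homomorphism $O\to\F_p[\La]$ that is the identity on $O_1$. Let $\pi_a\in O^*=\widehat H$ be its coefficient at $a$. As the homomorphism respects the coproduct and the counit, the $\pi_a$ are orthogonal idempotents with sum $1$. As it respects the product, we get the formula for $\Delta\pi_a$. Restriction to $O_1$ gives $\chi(\pi_a)$.
\end{proof}

We fix these elements $\pi_a$ once and for all.

\subsection{The grading defined by a connection}
Given an $\ell$-connection, denote by $D_{ij}(b)$ the coefficient of $s_i^j$ in $\nabla(b)$.

\begin{Proposition}\label{Prop.Grading}
Let $S$ be formal or analytic. Each $\ell$-connection on a quotient $A$ of $S_t$ defines a $q$-grading on $A$, with projections $\pi_a:A\to A_a$, that has the following properties.
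\begin{enumerate}[\bf 1.]
\item $A_0$ consists of the formal, resp. analytic, series in $\pi_0(x)$ and $t^q$. For $0\le a_i<q$ the multiplication $t^a:A_0\to A_a$ is bijective.
\item A $t$-linear homomorphism that commutes with the connections preserves degrees. If $\nabla(b)=b$ then $b\in A_0$.
\item Suppose a column $\kappa$ generates a $\nabla$-invariant ideal. Then $\pi_0(\kappa)=U\kappa$ for a matrix $U\equiv\one$ mod $(t)$.
\item If $r=1$ then $\pi_0(b)\equiv b-tD_{11}(b)$ mod $(t^2)$.
\end{enumerate}
\end{Proposition}
\begin{proof}
{\bf Step 1} (the formal grading). The Leibniz rule $D_{ij}(bb')=\sum_lD_{il}(b)D_{i,j-l}(b')$ gives
\begin{equation}\label{Eq.Symbol}
D_{ij}(t^cb)\equiv\binom{c_i}{j}t^{c-j\ep_i}b\quad\bmod (t)^{|c|-j+1}.
\end{equation}
Let $Z_{ij}$ act on $A$ as $t_i^jD_{ij}$. Then $A$ is an $H$-module, and its multiplication is $H$-linear with respect to $\Delta$. By \eqref{Eq.Symbol}, for every $z\in H$:
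\begin{equation}\label{Eq.Diagonal}
z(t^cb)\equiv\chi(z)(c)\cdot t^cb\quad\bmod(t)^{|c|+1}.
\end{equation}
So $H$ acts on $A/(t)^N$, and $I^N$ acts there by zero. In the formal case $A$ is $(t)$-adically complete. Therefore $\widehat H$ acts on $A$, and \eqref{Eq.Diagonal} holds for $z\in\widehat H$.

By Lemma \ref{Lem.Projectors} the subspaces $A_a=\pi_aA$ form an algebra grading. If $z(b)=\chi(z)(a)b$ for all $z\in H$, then $b\in A_a$. This applies to $b=t_i$ with $a=\ep_i$, and to the elements $b=\nabla(b)$ with $a=0$. By \eqref{Eq.Diagonal} we have $\pi_0(b)\equiv b$ mod $(t)$. Thus we have a $q$-grading, and part 2 holds by construction.

{\bf Step 2} (convergence). Lift $\nabla$ to $S_t$ by lifting the elements $\nabla(x_l)$. In the analytic case it is enough to show that the operators $\pi_a$ on $\k[[x,t]]$ preserve $\k\{x,t\}$. Consider the ultrametric Banach algebra of series whose terms tend to zero for the norm
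\[
\Big\|\sum b_{\alpha c}x^\alpha t^c\Big\|=\max|b_{\alpha c}|\rho^{|\alpha|}\sigma^{|c|}.
\]
Given $b\in\k\{x,t\}$, take $\rho=\sigma$ so small that this algebra contains $b$ and all the $D_{ij}(x_l)$. Then decrease $\sigma$ until $\|t_i^jD_{ij}(x_l)\|\le\rho/2$ for all $i,l$ and $j\ge1$. The Leibniz rule gives
\[
\Big\|Z_{ij}(x^\alpha t^c)-\binom{c_i}{j}x^\alpha t^c\Big\|\le\tfrac12\|x^\alpha t^c\|.
\]
The norm is ultrametric and the coefficients of $z\in H$ lie in $\F_p$. Hence every $z\in H$ differs from the diagonal operator $x^\alpha t^c\mapsto\chi(z)(c)x^\alpha t^c$ by an operator of norm $\le1/2$. So the elements of $I^N$ have norm $\le2^{-N}$, and $\widehat H$ acts on the Banach algebra. This action agrees with the formal one, coefficient by coefficient. Thus $\pi_a(b)$ converges.

{\bf Step 3} (part 1). The elements $x'=\pi_0(x)$ and $t$ are homogeneous coordinates in $S_t$. Modulo $(t)^N$ each $\pi_a$ is a polynomial in the $Z_{ij}$, so it is continuous for the $(x,t)$-adic topology. Therefore the grading of $S_t$ is the standard one in the coordinates $x',t$. Passing to $A$ we get the description of $A_0$, and $A_a=t^aA_0$.

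It remains to prove the injectivity. Write $a_i=\sum_la_{il}p^l$ with $0\le a_{il}<p$. Put $P=\prod_{i,l}(D_{i,p^l})^{a_{il}}/a_{il}!$, with the factors in any order. This makes sense, as $p^l\le\ell$. The same product of Hasse derivatives on $\k[t]$ is the Hasse derivative of order $a$. So \eqref{Eq.Symbol} gives
\[
P(t^{a+c}b)\equiv\binom{a+c}{a}t^cb\quad\bmod(t)^{|c|+1}.
\]
Let $b\in A_0\cap(t)^N$. By \eqref{Eq.Diagonal}, the element $b=\pi_0(b)$ is congruent modulo $(t)^{N+1}$ to a sum of terms $t^cb_c$ with $|c|=N$ and $q\mid c$. For such $c$ we have $\binom{a+c}{a}=1$ in $\F_p$. Thus $P(t^ab)\equiv b$ mod $(t)^{N+1}$. If $t^ab=0$, induction gives $b\in\cap_N(t)^N=0$.

{\bf Step 4} (parts 3 and 4). Let $\ca$ be the ideal generated by $\kappa$. Then $A/\ca$ has a connection, so $\ca$ is graded by part 2. Write $\pi_a(\kappa)=t^ab_a$, with $b_a$ of degree zero. By part 1 for $A/\ca$, the entries of $b_a$ lie in $\ca$. So the entries of $\kappa-\pi_0(\kappa)$ lie in $(t)\ca$. This is part 3.

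Let $r=1$. On $A/(t^2)$ the operators $Z_{1j}$ vanish for $j\ge2$, while $\theta=tD_{11}$ satisfies $\theta^2=\theta$. So $b-\theta b$ has degree $0$ there, and $\theta b$ has degree $1$. This is part 4.
\end{proof}

\begin{Example}
For $\ell=r=1$ a connection is a derivation $D$ with $D(t)=1$. Here $H=\F_p[Z]$, and the $\pi_a$ are the spectral projectors of the operator $\lim_N(tD)^{p^N}=\sum_{j\ge0}t^{p^j}D^{p^j}$.
\end{Example}

\subsection{Bringing a grading to the standard form}
In this subsection the rings are formal.

\begin{Lemma}\label{Lem.Leading}
If $Id+\sum_{j\ge d}\tau^j\phi_j$ is a $dN$-symmetry of $f_o$, then $\phi_d$ is $N$-integrable.
\end{Lemma}
\begin{proof}
Let $H'$ be the free associative $\F_p$-algebra on symbols $Z_j$ of degree $j$, for $j\ge d$. Make it a Hopf algebra by declaring $Z(\tau)=1+\sum\tau^jZ_j$ group-like. Its graded dual $B$ is a connected commutative Hopf algebra with finite-dimensional components. The evaluations at the products $Z(\tau_1)\cdots Z(\tau_\nu)$, for $\nu\ge1$, are homomorphisms from $B$ to polynomial rings, and they separate the elements of $B$. Hence $B$ is reduced.

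By Borel's theorem \cite[Theorem 7.11]{MM}, such a Hopf algebra over a perfect field is, as a graded algebra, a tensor product of algebras with one generator. (Double the degrees to avoid signs.) So $B$ is a polynomial ring on homogeneous generators. Send the generator dual to $Z_d$ to $\tau$, and the other generators to $0$. This homomorphism $B\to\F_p[\tau]$ is the evaluation at a group-like series $\sum\tau^jP_j$, with $P_j\in H'$ of degree $dj$, $P_0=1$ and $P_1=Z_d$.

For $j\le N$ the polynomial $P_j$ involves only $Z_d,\dots,Z_{dN}$. Substituting $\phi_i$ for $Z_i$ gives a ring homomorphism $\sum_{j\le N}\tau^jP_j(\phi)$ modulo $\tau^{N+1}$. The operators $\phi_i$ annihilate $f_o$, resp. preserve $(f_o)$, resp. commute with $f_o^\sharp$. Hence so do the $P_j(\phi)$ for $j\ge1$.
\end{proof}

\begin{Lemma}\label{Lem.Standard}
Suppose $\hgt_\cG(f_o)\le e$, and let $q$ be any power of $p$. Take a $qp^e$-grading on $R_X[[t]]$ compatible with $f_o$. Then some $t$-linear automorphism, compatible with $f_o$ and equal to the identity modulo $(t)$, sends the standard $q$-grading to the reduction modulo $q$ of the given grading.
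\end{Lemma}
\begin{proof}
We transport the grading by such automorphisms until the subring $R_X$ has degree $0$ modulo $q$. As the ideals $(t)^N$ are graded, the reduction modulo $q$ is then standard.

{\bf The case $q=p$.} Put $Q=p^{e+1}$, and let $\pi$ be the projection onto the degrees divisible by $p$. Order the monomials in $t$ by degree, and then lexicographically. Suppose $\pi|_{R_X}\ne Id$, and let $t^c$ be the first monomial at which they differ:
\begin{equation}\label{Eq.First}
\pi(b)\equiv b+t^c\xi(b)\quad\bmod\cb,\qquad b\in R_X.
\end{equation}
Here $c\ne0$, the map $\xi:R_X\to R_X$ is non-zero, and $\cb$ is the graded ideal generated by the later monomials. As $t^c\cdot(t)\subseteq\cb$, the element $t^c\xi(b)$ is homogeneous of degree $c$ modulo $\cb$. If $p\mid c$, then applying $\pi$ to \eqref{Eq.First} gives $\xi=0$. So $p\nmid c_i$ for some $i$.

We claim that $\xi$ is an integrable infinitesimal symmetry. Multiply the component of degree $a$ by $(1+u)^{a_i}$. This defines a homomorphism $Id+u\theta+\cdots:R_X[[t]]\to R_X[[t]][u]/(u^Q)$ compatible with $f_o$. The operator $\theta$ multiplies the component of degree $a$ by $a_i$. So $\theta\pi=0$, and \eqref{Eq.First} gives $\theta(b)\equiv-c_it^c\xi(b)$ mod $\cb$.

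Choose positive integer weights $\omega_j$ of the variables $t_j$ for which every monomial in $\cb$ has weight larger than $d:=\sum\omega_jc_j$. Choose $L>dp^e$, and substitute $t_j=\tau^{\omega_j}$, $u=\tau^L$. Restricting to $R_X$ we get an $(LQ-1)$-symmetry
\[
Id-c_i\tau^{L+d}\xi+\cdots.
\]
We have $(L+d)p^e<2Lp^e\le LQ$. By Lemma \ref{Lem.Leading}, and after rescaling $\tau$, the derivation $\xi$ is $p^e$-integrable. Hence it is integrable, as claimed.

Substitute $\tau=t^c$ in an integral of $\xi$. We get an automorphism $\Phi$ compatible with $f_o$, with $\Phi(b)\equiv\pi(b)$ mod $\cb$ for $b\in R_X$. Then $\Phi^{-1}\pi\Phi(b)\equiv b$ mod $\cb$. So for the transported grading the first difference occurs at a later monomial. Repeat this. The product of the automorphisms converges $(t)$-adically.

{\bf The general case.} By the previous case we can assume that the grading is standard modulo $p$. Its components of degree divisible by $p$ then define a $(q/p)p^e$-grading of $R_X[[t^p]]$, for the parameters $t^p$. It is compatible with $f_o$. Apply induction on $q$, and extend the resulting automorphism $t$-linearly to $R_X[[t]]$.
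\end{proof}

\section{Infinitesimal triviality vs Frobenius pullbacks}
\subsection{The main theorem}

\begin{Theorem}\label{Thm.Main}
Let $R_X=S/J$ be formal, analytic or algebraic, and let $\cG$ be one of $\cR,\cK,\cA$. Let $F=(f_t(x),t)$ be an unfolding of any map $f_o$, with any number of parameters. Let $q$ be the least power of $p$ exceeding $\ell\ge1$.
\begin{enumerate}[\bf 1.]
\item Suppose $X$ satisfies \eqref{Int}, e.g. $X$ is smooth. Then $F$ is $\ell$-trivial iff it is $\cG_t$-equivalent to $G^{[q]}$ for some unfolding $G$ of $f_o$. In particular, $F$ is infinitesimally trivial iff it is equivalent to some $G^{[p]}$.
\item Let $X$ be arbitrary. Then $F$ is $\ell$-trivial iff there is a coordinate change $\Phi(x,t)\equiv x$ mod $(t)$ in $S_t$ such that the ideal $J_\Phi=(\kappa(\Phi)\mid\kappa\in J)$ is generated by series in $x,t^q$, and
\[
f_t(\Phi)\equiv U\cdot\Psi\big(h(x,t^q),t\big)\quad\bmod J_\Phi
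\]
for some $h,U,\Psi$. Here $U\equiv\one$ and $\Psi(y,t)\equiv y$ mod $(t)$. Moreover, $U=\one$ unless $\cG=\cK$, and $\Psi=y$ unless $\cG=\cA$.
\item If a formal or analytic germ $X$ violates \eqref{Int}, then the conclusion of part 1 fails for some unfolding, with $\cG=\cR$ and $\ell=1$.
\end{enumerate}
In parts 1 and 2 all the series are of the same type (formal, analytic, algebraic) as $R_X$.
\end{Theorem}
\begin{proof}
As $\ell<q$, the shift $t\mapsto t+s$ fixes every series in $x,t^q$ modulo $(s)^{\ell+1}$. So it defines an $\ell$-connection on $S_t/J_\Phi$ compatible with $h(x,t^q)$. Transporting it by $\Phi$ and $\Psi$ gives a connection compatible with $F$. This proves the ``if'' direction in parts 1 and 2.

Now take an $\ell$-connection compatible with $F$. In Steps 1 and 2 the rings are formal or analytic.

{\bf Step 1} (part 2). Grade $A=R_{X,t}$ by Proposition \ref{Prop.Grading}. Lift $\pi_0(x)$ to $x'\in S_t^n$, with $x'\equiv x$ mod $(t)$, and use $x',t$ as coordinates. By part 1 of that proposition, a series $\sum_{0\le a_i<q}t^ab_a(x',t^q)$ vanishes in $A$ iff every $b_a$ does. So $JS_t$ is generated by series in $x',t^q$. It remains to make the components of the map lie in $A_0$.
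\begin{itemize}
\item {\bf The $\cR$-case.} We have $\nabla(f_t)=f_t$, so $f_t\in A_0^m$.
\item {\bf The $\cK$-case.} The ideal $(f_t)$ is invariant, so $f_t=U\cdot\pi_0(f_t)$ with $U\equiv\one$ mod $(t)$.
\item {\bf The $\cA$-case.} The ring $R_{Y,t}$ is graded as well, and $f_t^\sharp$ preserves degrees. Take $y'=\pi_0(y)$ as new coordinates in the target. Then $f_t^\sharp(y')\in A_0^m$.
\end{itemize}

{\bf Step 2} (part 1). Condition \eqref{Int} says that the zero map has $\cR$-height $0$. By Lemma \ref{Lem.Standard}, an automorphism of $\widehat A$ sends the standard grading to the new one. The image $z$ of $x$ satisfies
\[
z\in\widehat A_0^{\,n},\qquad \kappa(z)=0\ \text{ for }\kappa\in J,\qquad z\equiv\pi_0(x)\ \bmod(t^q)\widehat A_0.
\]
Here we used $(t)\cap\widehat A_0=(t^q)\widehat A_0$. In the analytic case write $z=\pi_0(x)+\sum t_i^qz^{(i)}$. We get analytic equations for the $z^{(i)}$ over the analytic algebra $A_0$. By approximation we can take $z\in A_0^n$.

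The substitution $x\mapsto z$ is an automorphism $\Phi_X$ of $A$, equal to the identity modulo $(t)$. It sends the standard grading to the new one. In the $\cA$-case the substitution $\Phi_Y:y\mapsto y'$ does the same for the target. By Step 1 we get $F=g\cdot G^{[q]}$, where the coordinate changes in $g\in\cG_t$ are $\Phi_X$ and $\Phi_Y$.

{\bf Step 3} (the algebraic case). Apply Steps 1 and 2 to the completions. Let $\kappa$ be a column of generators of $J$, lift $f_t$ to $S_t^m$, and put $w=t^q$. We get a formal solution of the system
\begin{equation}\label{Eq.System}
\kappa(\Phi)=C\cdot\tilde\kappa,\qquad f_t(\Phi)=U\cdot\Psi(y,t)+B\cdot\tilde\kappa+B'\cdot(y-h).
\end{equation}
Here $B,B',C$ are matrices, $C$ is invertible, and $\tilde\kappa,h$ are series in $x,w$. (Two generating columns of equal length of an ideal in a local ring differ by an invertible matrix.) For part 1 we prescribe $\tilde\kappa=\kappa$. We impose the congruences by writing $\Phi=x+\sum t_i\Phi^{(i)}$, and similarly for $U$ and $\Psi$.

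Allow every unknown other than $\Psi$ to depend on both $x$ and $y$. The unknowns $\tilde\kappa,h$ still depend on $t$ only through $w$. Expand the other unknowns, and the equations, in the basis $t^a$, $0\le a_i<q$. We get a finite system of algebraic equations in the variables $y,w,x$. It is nested: the coefficients of $\Psi$ depend only on $y,w$. By \S\ref{Sec.Rings}.ii it has an algebraic solution close to the formal one.

For this solution $C$ is invertible, and $h(x,y,w)$ and $\di_yh$ vanish at the origin. So the equation $y=h(x,y,w)$ has an algebraic solution $y=\tilde h(x,w)$. Substitute it into \eqref{Eq.System}. The last term disappears, $\tilde\kappa$ becomes a series in $x,w$, and the congruences modulo $(t)$ are preserved. This proves parts 1 and 2.

{\bf Step 4} (part 3). The integrable derivations of $\widehat R_X$ form a submodule, and the derivations of $R_X$ generate $Der_\k(\widehat R_X)$. So some $\xi\in Der_\k(R_X)$ is not integrable. Take one parameter and the $1$-connection given by $\di_t-\xi$. Put $f_t=\pi_0(x)$. This is an unfolding of the embedding $X\subseteq(\k^n,o)$. By Proposition \ref{Prop.Grading}.1, the $A_0$-linear shift $t\mapsto t+s$ is a connection compatible with it. So $f_t$ is infinitesimally $\cR$-trivial.

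Suppose $f_t=\Phi_X(h(x,t^p))$ with $\Phi_X\in\cR_t$. Then $h(x,t^p)\equiv x$ mod $(t^2)$. By Proposition \ref{Prop.Grading}.4 we get $\Phi_X(x)\equiv f_t\equiv x+t\xi(x)$ mod $(t^2)$. So $\Phi_X$ integrates $\xi$, a contradiction.
\end{proof}

\begin{Example}
The unfolding $x^p+(1+t)x^{p+d}$, with $p\nmid d$, is infinitesimally $\cR$-trivial but not trivial \cite[Example 4.1]{Kerner}. As written, it is not a Frobenius pullback. Choose $\nu$ with $p\mid 1+\nu d$. The substitution $x\mapsto(1+t)^\nu x$ turns it into a series in $x,t^p$.
\end{Example}

\subsection{An application: factorization of space-germs}
In characteristic zero, $r$ vector fields that are independent at the origin give $X\cong\tilde X\times(\k^r,o)$. In characteristic $p$ such a product requires integrable vector fields, see \cite[\S2]{Chiu-Hauser}. For any finite order of integrability one has the following.

\begin{Corollary}
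Let $R_X=S/J$ be formal, analytic or algebraic, and let $\ell,q$ be as in Theorem \ref{Thm.Main}. Then $X$ has $r$ derivations that are $\ell$-integrable and linearly independent at the origin iff, in suitable coordinates $(\tilde x,t_1,\dots,t_r)$, the ideal $J$ is generated by series in $\tilde x,t^q$.
\end{Corollary}
For $\ell=1$ and $q=p$ the integrability condition is empty.
\begin{proof}
For ``if'' use the Taylor shifts in the $t_i$. Conversely, compose $\ell$-integrals of the given derivations $\xi_i$, in separate variables $s_i$. (By approximation, these integrals can be taken over $R_X$.) We get a homomorphism $\phi=Id+\sum s_i\xi_i+\cdots:R_X\to R_X[s]/(s)^{\ell+1}$.

Choose $t_1,\dots,t_r$ among the coordinates so that $\det(\xi_i(t_j))$ is a unit. The $R_X$-linear substitution $\alpha:s_j\mapsto\phi(t_j)-t_j$ is invertible, and $\alpha^{-1}\phi$ is an $\ell$-connection on $R_X$. Now apply the beginning of Step 1 above. In the algebraic case apply Step 3 to the first equation in \eqref{Eq.System}, where $\kappa$ now depends also on $t$.
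\end{proof}

\section{Triviality of unfoldings}
In this section the rings are formal and $X$ satisfies \eqref{Int}. For the other rings see Remark \ref{Rem.Final}.

No single test of finite order detects triviality. For example, $x_1x_2+t^q$ is $(q-1)$-trivial but not $\cK$-trivial. So we extract a root by Theorem \ref{Thm.Main} and test again. The difficulty is that a trivial unfolding can have a non-trivial root: $x^p+t^p$ is $\cK$-trivial, while $x^p+t$ is not. The height measures this effect exactly.

\subsection{Unfoldings with a trivial Frobenius pullback}

\begin{Lemma}\label{Lem.Twist}
Let $\xi$ be an $\ell$-integrable infinitesimal symmetry of $f_o$, and let $q$ be the least power of $p$ exceeding $\ell$. Then the constant one-parameter unfolding has a compatible $\ell$-connection whose $q$-grading satisfies $\pi_0(b)\equiv b+t\xi(b)$ mod $(t^2)$ for $b\in R_X$. Moreover, $\xi$ is $(q-1)$-integrable.
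\end{Lemma}
\begin{proof}
Let $\phi(\tau)$ be an $\ell$-symmetry with linear term $\xi$. Put $\nabla(t)=t+s$ and $\nabla|_{R_X}=\phi(-s)$. Then $D_{11}=\di_t-\xi$, and Proposition \ref{Prop.Grading}.4 gives the congruence. Further, $\pi_0(bb')-\pi_0(b)\pi_0(b')$ has degree zero and lies in $(t)$. So it lies in $(t^q)$. Thus $\pi_0|_{R_X}$, taken modulo $(t^q)$, is a $(q-1)$-symmetry.
\end{proof}

\begin{Theorem}\label{Thm.Height}
For $e\ge0$ the following conditions are equivalent.
\begin{enumerate}[\bf a.]
\item $\hgt_\cG(f_o)\le e$.
\item If $G$ is an unfolding of $f_o$ and $G^{[p^j]}$ is trivial for some $j>e$, then $G^{[p^e]}$ is trivial.
\end{enumerate}
For $e=0$ they are also equivalent to:
\begin{enumerate}[\bf a.]\setcounter{enumi}{2}
\item The constant one-parameter unfolding of $f_o$ is separable.
\end{enumerate}
\end{Theorem}
\begin{proof}
{\bf a $\Rightarrow$ b.} Write $G^{[p^j]}=g\cdot f_o$, and let $\Phi$ be the coordinate change in $g$. The preimage under $\Phi$ of the standard $p^j$-grading is compatible with $f_o$. Let $\Phi'$ be the automorphism given by Lemma \ref{Lem.Standard} for $q=p^{j-e}$. Then $\Phi\Phi'$ preserves the standard $q$-grading, so it depends on $t$ only through $w=t^q$. It still takes $f_o$ to $G^{[p^j]}$, in the $\cK$-case up to a matrix $U\equiv\one$ mod $(t)$. This matrix can be replaced by its component of degree zero. So $G^{[p^e]}$, with the parameters $w$, is trivial.

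{\bf b $\Rightarrow$ a.} We use only one parameter and $j=e+1$. Let $\xi$ be $p^e$-integrable, and take the $p^{e+1}$-grading of Lemma \ref{Lem.Twist}. Step 2 in the proof of Theorem \ref{Thm.Main} gives $f_o=g\cdot G^{[p^{e+1}]}$, where $g$ sends the standard grading to this one. By b, we have $G^{[p^e]}=g'(t)\cdot f_o$. So $g(t)g'(t^p)$ fixes $f_o$, and its coordinate change $\Phi$ is an $\infty$-symmetry.

Let $b\in R_X$. In the new grading both $\Phi(b)$ and $\pi_0(b)$ have degree $0$ modulo $p$, and they agree modulo $(t)$. As $(t)/(t^2)$ has degree $1$, they agree modulo $(t^2)$. So $\Phi$ integrates $\xi$.

{\bf a $\Rightarrow$ c} (for $e=0$). Suppose $g\cdot f_o\equiv f_o+t^dv$ mod $(t^{d+1})$, with $g=Id+t^j\zeta+\cdots\in\cG_t$. If $j<d$, then $\zeta$ annihilates $f_o$. By a, the stabilizer of $f_o$ contains an element $Id+t^j\zeta+\cdots$. (In the $\cK$-case $\zeta=(u,\xi)$ with $uf_o+\xi f_o=0$. An integral of $\xi$ sends $f_o$ to $(\one-\tau u+\cdots)f_o$, and we add the inverse of this matrix.) Dividing $g$ by this element on the right increases $j$. After finitely many steps $j\ge d$, and then $v\in T_\cG f_o$.

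{\bf c $\Rightarrow$ a} (for $e=0$). Let $G$ be a non-trivial one-parameter unfolding. By \eqref{Int}, a leading term $t^dv$ with $v\in T_\cG f_o$ can be removed by a transformation that is the identity modulo $(t^d)$. This cannot go on forever, since the product of these transformations would trivialize $G$. So $G\sim f_o+t^dv+\cdots$ with $v\notin T_\cG f_o$, and $G^{[p]}$ is inseparable. By c, it is non-trivial. This is the case of b used in the proof of b $\Rightarrow$ a.
\end{proof}

\subsection{The criterion}

\begin{Definition}
An \emph{$e$-root} of $F$ is an unfolding $G^{[p^e]}$ such that $G^{[p^{e+1}]}\sim F$. An \emph{$e$-tower} of $F$ is a sequence $F=F_0,F_1,\dots$, continued as long as possible, in which $F_{j+1}$ is an $e$-root of $F_j$.
\end{Definition}

By Theorem \ref{Thm.Main}, a tower stops at $F_j$ iff $F_j$ is not $p^e$-trivial. For $e=0$ this is the classical linear test.

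\begin{Theorem}\label{Thm.Criterion}
Let $f_o$ be any map-germ and let $e\ge0$.
\begin{enumerate}[\bf 1.]
\item An unfolding of $f_o$ is trivial iff it has an infinite $e$-tower. In particular, every non-trivial unfolding is equivalent to some $G^{[p^j]}$, $j\ge0$, where $G$ is not infinitesimally trivial.
\item If $\hgt_\cG(f_o)\le e$, then any one $e$-tower decides: the unfolding is trivial iff this tower is infinite.
\item If $\hgt_\cG(f_o)>e$, then some trivial unfolding of $f_o$ has a finite $e$-tower.
\end{enumerate}
\end{Theorem}
\begin{proof}
{\bf 1.} If $F$ is trivial, take $F_j=(f_o,t)$ for $j\ge1$. Conversely, let $F_j=g_j\cdot F_{j+1}^{[p]}$ for all $j$. Then
\[
F=g_0(t)\,g_1(t^p)\cdots g_{j-1}(t^{p^{j-1}})\cdot F_j^{[p^j]}.
\]
The products converge $(t)$-adically, and $F_j^{[p^j]}$ tends to the constant unfolding. So $F$ is trivial. For the last claim let $G$ be the last term of a $0$-tower.

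{\bf 2.} By Theorem \ref{Thm.Height}, every $e$-root of a trivial unfolding is trivial. So no $e$-tower of a trivial unfolding stops. Now use part 1.

{\bf 3.} By the proof of b $\Rightarrow$ a in Theorem \ref{Thm.Height}, the constant unfolding has a non-trivial $e$-root. By part 1, every $e$-tower of this root is finite.
\end{proof}

\begin{Proposition}\label{Prop.Finite}
If $\k$ is perfect and $\dim_\k T^1_\cG f_o<\infty$, then $\hgt_\cG(f_o)<\infty$.
\end{Proposition}
\begin{proof}
We use obstruction spaces, as in \cite{Miyamoto}. For a power $q$ of $p$, let $V_q$ be the set of $v\in R_X^m$ such that $g\cdot f_o\equiv f_o+\tau^qv$ mod $(\tau^{q+1})$ for some $g\in\cG_\tau$. Composition and the rescaling of $\tau$ show that $V_q$ is a vector subspace, as $\k$ is perfect. The substitution $\tau\mapsto\tau^p$ gives $T_\cG f_o=V_1\subseteq V_p\subseteq\cdots$. So there is $e$ with $V_q=V_{q/p}$ for all $q>p^e$.

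Let $q>p^e$, and let $\xi$ be $q/p$-integrable. By Lemma \ref{Lem.Twist} it is $(q-1)$-integrable. By \eqref{Int}, a $(q-1)$-symmetry with linear term $\xi$ extends to $g\in\cG_\tau$ with $g\cdot f_o\equiv f_o+\tau^qv$ mod $(\tau^{q+1})$. As $v\in V_{q/p}$, the same congruence holds for some $g'(\tau^p)$. Then $g'(\tau^p)^{-1}g$ gives a $q$-symmetry with linear term $\xi$. By induction, a $p^e$-integrable $\xi$ is $N$-integrable for every finite $N$.

Call a $d$-symmetry \emph{extendable} if it extends to every finite order. Take a $dp^e$-symmetry $\phi=Id+\tau^j\xi+\cdots$ and any $N\ge dp^e$. If $j\le d$, then $\xi$ is $p^e$-integrable by Lemma \ref{Lem.Leading}. So we can increase $j$ by dividing $\phi$ by an $N$-symmetry. Therefore $\phi$ mod $(\tau^{d+1})$ is extendable.

It follows that every extendable $d$-symmetry is the truncation of an extendable $(d+1)$-symmetry: extend it to order $(d+1)p^e$ and truncate. Passing to the limit, every $p^e$-integrable $\xi$ is integrable.
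\end{proof}

\begin{Example}
\begin{enumerate}[\bf i.]
\item A function $f_o\in(x)^2\subset\k[[x]]$ with finite Milnor number has $\cR$-height $0$, over any field (cf. \cite[\S3]{Svoray}). Indeed, its partial derivatives form a regular sequence. So $\xi f_o=0$ implies $\xi(x_i)\in Jac(f_o)$. A substitution $x\mapsto x+\delta$ with $\delta_i\in\tau\cdot Jac(f_o)[[\tau]]$ changes $f_o$ by an element of $Jac(f_o)^2[[\tau]]$. Hence $\delta=\tau\xi(x)$ can be corrected order by order within this class. For these germs the iterated linear test decides triviality.
\item For $e\ge1$ the germ $x^{p^e}\in\k[[x]]$, in one variable, has $\cK$-height $e$. Every derivation $b(x)\di_x$ is $(p^e-1)$-integrable. It is integrable if $b(0)=0$, and otherwise it is not $p^e$-integrable.
\end{enumerate}
\end{Example}

\begin{Remark}\label{Rem.Final}
\begin{enumerate}[\bf i.]
\item Suppose a one-parameter unfolding is infinitesimally trivial but not trivial. Then it is equivalent to $G^{[p]}$ with $G$ non-trivial. So it is inseparable, by the proof of c $\Rightarrow$ a in Theorem \ref{Thm.Height}. This recovers the criterion of \cite[Theorem 4.3]{Kerner}. Moreover, separability depends only on the equivalence class. Hence $f_o$ has a separable, infinitesimally trivial one-parameter unfolding only if $\hgt_\cG(f_o)=0$.
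\item For an analytic or algebraic unfolding, the roots can be taken of the same type, and Theorem \ref{Thm.Criterion} decides formal triviality. For $\cR$ and $\cK$ this is the same as triviality, by \S\ref{Sec.Rings}.ii. The same holds for $\cA$ in the algebraic case: apply nested approximation to \eqref{Eq.System} with $h=f_o$ and $\tilde\kappa=\kappa$ prescribed, cf. \cite{Kerner.AP}. The remaining case is treated next.
\end{enumerate}
\end{Remark}

\section{The analytic $\cA$-case}
In characteristic zero, an infinitesimally $\cA$-trivial analytic unfolding is analytically trivial \cite[Theorem 4.3]{Kerner}. In characteristic $p$ each step of a tower is analytic, but the limit need not be.

\begin{Theorem}
Let $\k$ be any field of characteristic $p$ that is complete for a non-trivial absolute value. There is an analytic one-parameter unfolding of a germ $(\k^2,o)\to(\k^4,o)$ that, for $\cG=\cA$, is separable, analytically $\ell$-trivial for every $\ell$, and formally trivial, but is not analytically trivial.
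\end{Theorem}
\begin{proof}
{\bf Step 1} (the construction). The ring $\F_p[[x_2^p]]$ is uncountable, so it contains series $\lambda_0,\lambda_1$ that are algebraically independent over $\F_p(x_2)$. Put $\lambda=\lambda_0+x_2\lambda_1$. This series converges, and $\lambda'=\lambda_1$. Thus $x_2,\lambda,\lambda'$ are algebraically independent over $\F_p$, and hence over $\k$.

Let $\varphi=(x_1,\,x_1x_2,\,x_1\lambda)$. For a form $P$ of degree $d$ in $y_1,y_2,y_3$ one has $P(\varphi)=x_1^dP(1,x_2,\lambda)$. So $\varphi^\sharp$ is injective on formal series. A dimension count gives non-zero forms $P_d\in\F_p[y_1,y_2,y_3]$ of degree $d$ with $ord\,P_d(1,x_2,\lambda)\ge d^2/2$. Fix $\beta\in\k$ with $|\beta|>1$, and put
\[
\Theta(y,t)=\sum_{d=p,p^2,\dots}\beta^{d^2}t^dP_d(y),\qquad f_t=\big(\varphi,\ \Theta(\varphi,t)\big).
\]
The series $\Theta$ diverges, as it has coefficients of absolute value $|\beta|^{d^2}$ in degree $2d$. The series $\Theta(\varphi,t)$ converges, as its coefficient at $t^dx_1^dx_2^j$ has absolute value $\le|\beta|^{2j}$. So $f_t$ is an analytic unfolding of $f_o=(\varphi,0)$.

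The substitution $y_4\mapsto y_4-\Theta$ trivializes it formally. Subtracting only the terms with $d<q$ is an analytic transformation, and the result depends on $t$ only through $t^q$. So $f_t$ is analytically $\ell$-trivial for all $\ell$, and analytically trivial modulo every power of $t$.

{\bf Step 2} (non-triviality). Suppose $f_t$ is analytically trivial. The last component of $f_o$ is zero. So an analytic series $\Psi_4(y,t)\equiv y_4$ mod $(t)$ satisfies $\Psi_4(f_t,t)=0$. Solving $\Psi_4=0$ for $y_4$ gives a convergent series $\tilde\Theta(y_1,y_2,y_3,t)$ with $\tilde\Theta(\varphi,t)=\Theta(\varphi,t)$. By injectivity $\tilde\Theta=\Theta$, a contradiction.

{\bf Step 3} (separability). We show that every analytic infinitesimal symmetry $(\xi,\eta)$ of $f_o$ has an analytic integral. The part of $\eta$ divisible by $y_4$, say $y_4\tilde\eta$, is integrated by $x\mapsto x$, $y\mapsto y+\tau y_4\tilde\eta(y)$. So we can assume that the components $\eta_j$ do not involve $y_4$. The equations $\xi(f_o)=\eta(f_o)$ then give $\eta_4=0$ and
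\[
\eta_2(\varphi)-x_2\eta_1(\varphi)=x_1\xi(x_2),\qquad
\eta_3(\varphi)-\lambda\,\eta_1(\varphi)=\lambda'\cdot\big(\eta_2(\varphi)-x_2\eta_1(\varphi)\big).
\]
The coefficient of each power of $x_1$ in $\eta_j(\varphi)$ lies in $\k[x_2,\lambda]$. As $\lambda'\notin\k(x_2,\lambda)$, both sides of the second equation vanish. Thus $\xi(x_2)=0$, $y_1\eta_2=y_2\eta_1$ and $y_1\eta_3=y_3\eta_1$. Hence $\eta_j=b\cdot y_j$ for $j\le3$, with $b\in\k\{y_1,y_2,y_3\}$, and $\xi=b(\varphi)x_1\di_{x_1}$. An integral is
\[
x_1\mapsto(1+\tau b(\varphi))x_1,\quad x_2\mapsto x_2,\qquad y_j\mapsto(1+\tau b)y_j\ \ (j\le3),\quad y_4\mapsto y_4.
\]
Now suppose $f_t\sim f_o+t^dv+\cdots$. By Step 1, some analytic $g\in\cA_t$ satisfies $g\cdot f_o\equiv f_o+t^dv$ mod $(t^{d+1})$. The proof of a $\Rightarrow$ c in Theorem \ref{Thm.Height} takes finitely many steps, and here they are all analytic. So $v$ lies in the analytic tangent image $T_\cA f_o$. Thus the unfolding is separable.
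\end{proof}

\end{document}
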